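\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\cO{\mathcal O}
\def\NO{\mathcal N(\mathcal O)}
\def\Sg{\Sigma}
\def\D{\Delta}
\def\ga{\gamma}
\def\pt{\partial}
\def\sminus{\smallsetminus}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{The surgery view of boundary links via Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Kricker showed that knots, and more generally $F$-links, in
homology 3-spheres correspond bijectively to null homotopic framed links in the
complement of an unlink, modulo the two Kirby moves. The known proofs pass through
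a relative Fenn--Rourke theorem and its four-dimensional obstruction class. We
deduce the result from ordinary Kirby calculus by a three-dimensional argument.
A choice of Seifert surfaces determines a surgery presentation up to Kirby moves,
and the presentation does not change when the surfaces are replaced by disjoint
ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Surgery allows one to trade a complicated knot for a trivial knot together with a
framed link in its complement. Levine \cite{Le} used this trade to realize
Alexander polynomials, and Rolfsen's book \cite{Rf} made it a standard tool. To
\emph{define} a knot invariant from the framed link, as is done for the rational
Kontsevich integral in \cite{GK2}, one must also know when two framed links
describe the same knot.

Let $\cO\subset S^3$ be a fixed oriented unknot. Let $\NO$ be the set of isotopy
classes of framed links in $S^3\sminus\cO$ whose components are null homotopic
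there and whose linking matrix is invertible over $\BZ$. Surgery on such a link
turns $\cO$ into a knot in an integral homology sphere. This knot is unaffected by
the two \emph{$\kappa$-moves}: a handle slide $\kappa_1$, and the addition or
removal $\kappa_2$ of an isolated $\pm1$-framed unknot. Garoufalidis and Kricker
showed that no other move is needed.

\begin{theorem}[\cite{GK1}]
\label{thm.K}
Surgery induces a bijection from $\NO/\la\kappa\ra$ to the set of oriented knots
in oriented integral homology 3-spheres.
\end{theorem}

This is the one-component case of their theorem on boundary links. Let $F$ be the
free group on $t_1,\dots,t_g$. An \emph{$F$-link} $(M,L,\phi)$ consists of an
oriented integral homology sphere $M$, an ordered oriented link
$L=L_1\cup\dots\cup L_g$ in $M$, and a homomorphism $\phi:\pi_1(M\sminus L)\to F$
taking some meridian of $L_i$ to $t_i$ for each $i$. Two $F$-links are identified
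if a homeomorphism of pairs, preserving the order and all orientations, matches
their homomorphisms up to conjugation. From now on $\cO$ is a fixed
$g$-component unlink, regarded as an $F$-link by the standard isomorphism
$\pi_1(S^3\sminus\cO)\cong F$, and $\NO$ is defined as before.

\begin{theorem}[\cite{GK1}]
\label{thm.F}
Surgery induces a bijection from $\NO/\la\kappa\ra$ to the set of $F$-links.
\end{theorem}

The hard part is injectivity. In \cite{GK1} it is derived from a relative form of
a theorem of Fenn and Rourke \cite{FR}. One glues the traces of two surgeries into
a closed 4-manifold, notes that its class in $H_4(F)$ vanishes, does surgery on a
5-manifold that it stably bounds, and finishes with Cerf theory. Habiro and Widmer
\cite{HW} found that the relative theorem stated in \cite{GK1} is false when the
boundary is disconnected, as it is here for $g\ge2$. They corrected it by adding
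conditions on paths between boundary components, and obtained a Kirby calculus
for null homotopic links in any compact oriented 3-manifold
\cite[Theorems 2.2 and 3.1]{HW}. Their proof, which follows the same route, is the
closest earlier work known to us.

Our purpose is to prove Theorem \ref{thm.F} without this machinery. The argument
rests on three observations.
\begin{enumerate}
\item A knot that misses a system of Seifert surfaces for $\cO$ is automatically
null homotopic in $S^3\sminus\cO$. So ordinary Kirby calculus, performed away from
the surfaces, assigns a class in $\NO/\la\kappa\ra$ to any homeomorphism from such
a system to a system of Seifert surfaces for $L$.
\item Two homeomorphisms between disjoint systems are realized by one and the same
surgery, so they have the same class.
\item Any two systems are joined by a sequence of successively disjoint ones, by
Sard's theorem.
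\end{enumerate}

The inputs are the Lickorish--Wallace theorem and Kirby's theorem, both in
relative form. The relative form of Kirby's theorem is due to Roberts \cite{Rb},
and it gives no control over the homotopy classes of the surgery curves. To show
that nothing is hidden in it, we deduce the case we use from Kirby's theorem for
$S^3$ in Section \ref{sub.kirby}. Some such input is unavoidable, since Theorem
\ref{thm.K} implies Kirby's theorem for homology spheres.

\section{Proofs}
\label{sec.proofs}

\subsection{Beginning the proof of Theorem \ref{thm.F}}
\label{sub.begin}

Manifolds are oriented and homeomorphisms preserve orientation. As usual in
dimension three, we pass freely between the smooth and piecewise linear
categories. We write $P_C$ for the result of surgery on a framed link $C$ in the
interior of $P$.

For $C\in\NO$, the map $\pi_1(S^3\sminus(\cO\cup C))\to\pi_1(S^3\sminus\cO)=F$
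kills the framing curves of $C$, and so makes $(S^3_C,\cO)$ an $F$-link. We say
that $C$ \emph{presents} this $F$-link. A $\kappa$-move takes place in a
handlebody whose loops are null homotopic in $S^3\sminus\cO$. It preserves both
$\NO$ and the $F$-link presented, so the map of Theorem \ref{thm.F} is well
defined.

Let $(M,L,\phi)$ be an $F$-link, and let $\Sg=\Sg_1\sqcup\dots\sqcup\Sg_g$ be a
disjoint union of connected oriented surfaces with $\pt\Sg_i=L_i$. A path in
$M\sminus L$ transverse to $\Sg$ \emph{reads} an element of $F$, with one letter
$t_i^{\pm1}$ for each crossing of $\Sg_i$. Reading based loops defines a
homomorphism $\phi_\Sg:\pi_1(M\sminus L)\to F$. We call $\Sg$ a \emph{Seifert
system} if $\phi_\Sg$ is conjugate to $\phi$. Seifert systems exist; this is
classical, and is shown again in the proof of Proposition \ref{prop.conn}.
Isotopies of Seifert systems are understood to be ambient and to fix $L$
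pointwise. Adding a small trivial handle to $\Sg_i$ gives another Seifert system,
which is well defined up to isotopy because $\Sg_i$ is connected.

We will use the Lickorish--Wallace theorem \cite{Lic,Wa} in the following standard
form; see the first page of \cite{Rb}.

\begin{proposition}
\label{prop.LW}
If $P$ and $Q$ are compact connected 3-manifolds, then every homeomorphism
$\pt P\to\pt Q$ extends to a homeomorphism $P_C\to Q$ for some framed link $C$
in $P$.
\end{proposition}

Fix an $F$-link $(M,L,\phi)$, and a homeomorphism $\cO\to L$ preserving order and
orientation. The letter $\D$ will denote a Seifert system of $\cO$ in $S^3$, and
$\Sg$ a Seifert system of $L$ in $M$.

\begin{definition}
A \emph{matching} is a homeomorphism $u:\D\to\Sg$ that extends the fixed map
$\cO\to L$. A framed link $C\subset S^3\sminus\D$ \emph{realizes} $u$ if $u$
extends to a homeomorphism $S^3_C\to M$.
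\end{definition}

\begin{lemma}
\label{lem.realize}
Every matching is realized by some link. Any such link lies in $\NO$ and presents
$(M,L,\phi)$.
\end{lemma}

\begin{proof}
Extend $u$ over regular neighborhoods of $\D$ and $\Sg$, and apply Proposition
\ref{prop.LW} to their exteriors, which are connected. If $C$ realizes $u$, its
components miss $\D$, so they read $1\in F$ and are null homotopic in
$S^3\sminus\cO$. Its linking matrix is invertible because $S^3_C\cong M$. Finally,
the homomorphism of the $F$-link $(S^3_C,\cO)$ is read from $\D$, so the extension
of $u$ carries it to $\phi_\Sg$.
\end{proof}

A matching $\D\to\Sg$ exists as soon as $\D_i$ and $\Sg_i$ have the same genus for
each $i$. Given $\Sg$, we can arrange this by adding trivial handles to the
standard disks bounded by $\cO$. Hence the surgery map is onto.

\subsection{A relative version of Kirby's theorem}
\label{sub.relative}

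Let $\kappa_3$ be the move that adds or removes a pair $K\cup m$, where $K$ is any
framed knot and $m$ is a small $0$-framed meridian of $K$. The following is a
special case of \cite[Theorem 1]{Rb}. It is also proved in Section
\ref{sub.kirby}.

\begin{theorem}
\label{thm.R}
Let $H\subset S^3$ be a disjoint union of handlebodies, and let $C_1,C_2$ be
framed links in $S^3\sminus H$. If some homeomorphism $S^3_{C_1}\to S^3_{C_2}$ is
the identity near $H$, then $C_1$ and $C_2$ are related by isotopies and moves
$\kappa_1,\kappa_2,\kappa_3$ in $S^3\sminus H$.
\end{theorem}

\begin{lemma}
\label{lem.k3}
If $K$ is null homotopic in $S^3\sminus\cO$, then $C\cup K\cup m$ and $C$ are
related by $\kappa$-moves in $S^3\sminus\cO$.
\end{lemma}

\begin{proof}
Sliding a strand over $m$ passes that strand through $K$. We can therefore change
crossings of $K$ with itself and with $C$, without altering the framed link $C$.
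Following a null homotopy of $K$, we turn $K\cup m$ into a Hopf link with framings
$(k,0)$ inside a ball that misses $C\cup\cO$. Surgery on this Hopf link gives back
the ball, and it is a standard exercise (or a case of Kirby's theorem) that
$\kappa$-moves in the ball remove it.
\end{proof}

\begin{proposition}
\label{prop.class}
All links that realize a given matching $u$ have the same class
$c(u)\in\NO/\la\kappa\ra$.
\end{proposition}

\begin{proof}
If $C_1$ and $C_2$ realize $u:\D\to\Sg$, there is a homeomorphism
$S^3_{C_1}\to S^3_{C_2}$ fixing $\D$ pointwise. After an isotopy it is the
identity near a regular neighborhood $H$ of $\D$. Apply Theorem \ref{thm.R}. Every
knot in $S^3\sminus H$ is null homotopic in $S^3\sminus\cO$, so Lemma \ref{lem.k3}
replaces each $\kappa_3$-move by $\kappa$-moves.
\end{proof}

It remains to show that $c(u)$ does not depend on $u$, and that every presentation
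realizes some matching.

\subsection{Adjacent Seifert systems}
\label{sub.adjacent}

This section involves no surgery, and applies to any $F$-link $(M,L,\phi)$.

\begin{definition}
For Seifert systems $\Sg$ and $\Sg'$, write $\Sg\prec\Sg'$ if $\Sg\cap\Sg'=L$ and
there are disjoint compact regions $W_1,\dots,W_g\subset M$ with oriented
boundaries $\pt W_i=\Sg_i'\cup-\Sg_i$. In that case the two systems are
\emph{adjacent}. Two systems are \emph{equivalent} if they are joined by a finite
sequence of isotopies and adjacencies.
\end{definition}

For example, $\Sg\prec\Sg^+$, where $\Sg^+$ is the isotopic system obtained by
pushing the interior of $\Sg$ to its positive side.

\begin{lemma}
\label{lem.tube}
Let $G\subset M\sminus L$ be a finite union of arcs and circles with disjoint
interiors, each transverse to $\Sg$ and reading $1\in F$. Then tubing $\Sg$ along
subarcs of $G$ gives an equivalent system that misses $G$ and has the same
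$\phi_\Sg$.
\end{lemma}

\begin{proof}
If $G$ meets $\Sg$, then two consecutive letters cancel on some arc or circle. The
subarc between them joins some $\Sg_i$ to itself from one side. Tubing along it
removes two points of $G\cap\Sg$. It does not change $\phi_\Sg$, since loops can
be pushed off the solid tube. The new system, pushed slightly toward the side of
the tube, is adjacent to $\Sg$: the regions $W_j$ are thin products, with the
solid tube attached to $W_i$. Now repeat.
\end{proof}

\begin{proposition}
\label{prop.conn}
Any two Seifert systems of an $F$-link are equivalent.
\end{proposition}

\begin{proof}
Let $N=\bigsqcup N_i$ be a tubular neighborhood of $L$, with $N_i=L_i\times D^2$
framed by the preferred longitude. Choose arcs $\ga_i$ in the exterior of $N$,
disjoint except at a base point $*$, such that $\ga_i$ ends on $\pt N_i$ at angle
$0$ and defines a meridian that $\phi$ sends to $t_i$. Put $\ga=\bigcup\ga_i$. The
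image under $\phi$ of the $i$th longitude commutes with $t_i$ and has exponent sum
zero in $t_i$, so it is trivial.

Let $R$ be a wedge of $g$ circles $\BR/2\pi\BZ$, joined at $0$. Call a map
$f:M\sminus L\to R$ \emph{standard} if it induces $\phi$, sends $\ga$ to the
vertex, and maps each $N_i\sminus L_i$ to the $i$th circle by the angle
coordinate. Since $R$ is a $K(F,1)$ and $(N\sminus L)\cup\ga$ is connected,
standard maps exist, and any two are homotopic through standard maps. We take all
maps and homotopies to be smooth away from the preimage of the vertex.

\emph{Step 1: level sets are Seifert systems.} Let $f$ be standard. Call
$p\in(0,2\pi)^g$ \emph{regular} if each $p_i$, as a point of the $i$th circle, is
a regular value of $f$. Then $f^{-1}(p_i)$ consists of the interior of a connected
Seifert surface for $L_i$, together with some closed surfaces. Let $\Sg(f,p)$ be
the union of these $g$ Seifert surfaces.

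Reading a based loop from all the $f^{-1}(p_i)$ gives $\phi$. We claim that the
closed surfaces contribute nothing. Each of them separates the homology sphere
$M$, so they cut $M$ into regions whose dual graph is a tree. The connected set
$N\cup\ga\cup\Sg(f,p)$ lies in a single region. An excursion of the loop out of
this region crosses only closed surfaces and traces a closed path in the tree, so
it reads $1$. Thus $\Sg(f,p)$ is a Seifert system.

\emph{Step 2: all the systems $\Sg(f,p)$ are equivalent.} Suppose that $p$ and $q$
are regular for $f$, with $p_i<q_i$ for all $i$. The closed connected surfaces
$S_i=\Sg_i(f,p)\cup\Sg_i(f,q)$ are disjoint and miss $\ga$. Let $W_i$ be the side
of $S_i$ that does not contain $*$. For $j\ne i$, the connected set
$\ga_j\cup N_j\cup S_j$ contains $*$ and misses $S_i$, so $S_j$ lies outside
$W_i$. Hence the $W_i$ are disjoint. Also $W_i\cap N_i$ is the sector of angles
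$[p_i,q_i]$. Therefore $\Sg(f,p)\prec\Sg(f,q)$.

By Sard's theorem, any two regular points lie below a common regular point, so the
equivalence class of $\Sg(f,p)$ depends only on $f$. Now let $f_s$ be a homotopy
of standard maps. A point $p$ that is regular for $f_s$ stays regular for nearby
$s$, and $\Sg(f_s,p)$ then moves by an isotopy. The class is thus locally constant
in $s$, and hence constant.

\emph{Step 3: every system $\Sg$ is equivalent to some $\Sg(f,p)$.} Isotope $\Sg$
so that it misses $*$ and meets each $N_i$ in the radial annulus of angle $\pi$.
The map $\phi_\Sg$ is onto and conjugate to $\phi$, so after an isotopy that drags
$*$ around a loop we have $\phi_\Sg=\phi$. If $\ga_i$ reads $w_i$, then
$w_it_iw_i^{-1}=t_i$, so $w_i$ is a power of $t_i$. Spinning $\Sg_i$ about $L_i$
through a suitable number of full turns makes $w_i=1$. By Lemma \ref{lem.tube} we
may now assume that $\Sg$ misses $\ga$. The Pontryagin--Thom construction then
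gives a standard map $f$ with $\Sg=\Sg(f,(\pi,\dots,\pi))$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.F}}
\label{sub.end}

\begin{lemma}
\label{lem.key}
Suppose that $\D\prec\D'$ and $\Sg\prec\Sg'$. Then $c(u)=c(u')$ for any two
matchings $u:\D\to\Sg$ and $u':\D'\to\Sg'$.
\end{lemma}

\begin{proof}
Let $U_i\subset S^3$ and $W_i\subset M$ be the regions given by the two
adjacencies. The matchings agree on $\cO$, so together they define homeomorphisms
$\pt U_i\to\pt W_i$. These surfaces are connected. Hence each $U_i$ and $W_i$ is
connected, and so are the exteriors of $\bigcup U_i$ and $\bigcup W_i$. Apply
Proposition \ref{prop.LW} to each of these $g+1$ pairs of regions. The union of the
resulting links realizes both $u$ and $u'$.
\end{proof}

For the moment, consider only systems all of whose components have a fixed genus
$n$, so that matchings always exist. Composing $u$ with ambient isotopies of $S^3$
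and $M$ that fix $\cO$ and $L$ does not change $c(u)$. By Lemma \ref{lem.key},
every matching $\D\to\Sg$ has the same class as any one matching $\D^+\to\Sg^+$.
So $c(u)$ depends only on the isotopy classes of $\D$ and $\Sg$, and we denote it
by $c(\D,\Sg)$. Since $\D^+$ is isotopic to $\D$ and $\Sg^+$ to $\Sg$, Lemma
\ref{lem.key} also gives
\begin{equation}
\label{eq.move}
\begin{aligned}
c(\D,\Sg)&=c(\D^+,\Sg')=c(\D,\Sg') &&\text{if } \Sg\prec\Sg',\\
c(\D,\Sg)&=c(\D',\Sg^+)=c(\D',\Sg) &&\text{if } \D\prec\D'.
\end{aligned}
\end{equation}

Now suppose that $C_1,C_2\in\NO$ both present $(M,L,\phi)$, by homeomorphisms
$h_a:S^3_{C_a}\to M$ for $a=1,2$. After isotopies, each $h_a$ restricts to the
fixed map $\cO\to L$. The components of $C_a$ are null homotopic, so Lemma
\ref{lem.tube} provides a Seifert system $\D^a$ of $\cO$ that misses $C_a$. Then
$\Sg^a=h_a(\D^a)$ is a Seifert system of $(M,L,\phi)$, and $C_a$ realizes the
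matching $h_a|_{\D^a}$.

By Proposition \ref{prop.conn}, there are finite sequences of isotopies and
adjacencies from $\D^1$ to $\D^2$ and from $\Sg^1$ to $\Sg^2$. Choose $n$ larger
than the genus of every surface in these sequences, and add small trivial handles
to bring all of them to genus $n$. This preserves isotopy and adjacency. We add
the handles to $\D^a$ away from $C_a$, and use their images under $h_a$ for
$\Sg^a$, so that $C_a$ still realizes $h_a|_{\D^a}$. Then \eqref{eq.move} gives
$$
[C_1]=c(\D^1,\Sg^1)=c(\D^1,\Sg^2)=c(\D^2,\Sg^2)=[C_2].
$$
This proves Theorem \ref{thm.F}. Theorem \ref{thm.K} is the case $g=1$, in which
$\phi$ is determined by the orientation of the knot.
\qed

\subsection{Deducing Theorem \ref{thm.R} from Kirby's theorem}
\label{sub.kirby}

A reader who accepts \cite{Rb} may skip this section. We use Kirby's theorem
\cite{Ki} in its usual form for closed manifolds containing a framed graph; see
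\cite{RT}, \cite[Section II.3.1]{Tu} or \cite[Theorem 5.2]{CGP}.

\begin{quote}
Let $\Gamma\subset S^3$ be a framed graph that misses the framed links $C_1$ and
$C_2$. If some homeomorphism $S^3_{C_1}\to S^3_{C_2}$ is the identity near
$\Gamma$, then $C_1\cup\Gamma$ can be changed into $C_2\cup\Gamma$ by isotopies,
$\kappa$-moves on the surgery components, and slides of edges of $\Gamma$ over
surgery components.
\end{quote}

Our graph will consist of one vertex, thickened to a ball $B$, and a framed tangle
outside $B$. In this case we may keep $B$ fixed throughout, because a
homeomorphism of $S^3$ that fixes $B$ is isotopic to the identity rel $B$.

\begin{proof}[Proof of Theorem \ref{thm.R}]
Let $h:S^3_{C_1}\to S^3_{C_2}$ be the identity near $H$, and put
$P=S^3\sminus\Int H$.

Assume first that $H$ is connected. Let $H^+$ be a slightly larger handlebody that
misses $C_1\cup C_2$ and on which $h$ is the identity. Choose a ball
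$B\subset\Int H^+$ and a handlebody $H'\subset\Int B$ of the same genus as $H$, and
put $P'=S^3\sminus\Int H'$. Apply Proposition \ref{prop.LW} to $H^+\sminus\Int H$
and $H^+\sminus\Int H'$. We obtain a framed link $A\subset H^+\sminus H$ and an
identification $P_A=P'$ that is the identity outside $H^+$.

Let $J$ consist of a small $0$-framed meridian of each component of $A$, and view
it as a link in $P_A=P'$. There it lies in $H^+$, so $h$ is the identity near
$B\cup J$. Apply Kirby's theorem to the graph with vertex $B$ and tangle
$J\sminus\Int B$. It shows that $J\cup C_1$ and $J\cup C_2$ are related by
isotopies and $\kappa$-moves outside $B$, and hence in $P'=P_A$.

By general position, these moves avoid the cores of the surgery solid tori in
$P_A$, except that a strand may cross a core during an isotopy. Seen in $P$, such
a crossing is a slide over a component of $A$. Therefore $A\cup J\cup C_1$ and
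$A\cup J\cup C_2$ are related by $\kappa$-moves in $P$. Removing $A\cup J$ by
$\kappa_3$-moves finishes the connected case.

In general, choose two families of arcs $\alpha_1,\alpha_2\subset P$, each of
which joins the components of $H$ together. By general position, we may assume
that $\alpha_a$ misses $C_a$, and that $\alpha_2$ misses both $\alpha_1$ in $S^3$
and $h(\alpha_1)$ in $S^3_{C_2}$. Embed a regular neighborhood of
$H\cup\alpha_1\cup\alpha_2$ in $S^3_{C_2}$, using $h$ near $H\cup\alpha_1$ and the
identity near $H\cup\alpha_2$. By Proposition \ref{prop.LW}, this embedding extends
to a homeomorphism $k:S^3_C\to S^3_{C_2}$, for some link $C$ outside the
neighborhood. Then $h^{-1}k$ is the identity near $H\cup\alpha_1$, and $k$ is the
identity near $H\cup\alpha_2$. The connected case relates $C$ to $C_1$ and $C$ to
$C_2$.
\end{proof}

\subsection{Acknowledgement}
Several ingredients above are borrowed. Tubing the disks of $\cO$ along a null
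homotopic link, and using Seifert surfaces to prove surjectivity, come from
\cite{GK1}. Lemma \ref{lem.k3} is a well-known trick of Kirby calculus; compare
\cite{Rb,Ke}. Proposition \ref{prop.conn} is a form of the tube equivalence that
underlies S-equivalence of boundary links \cite{Lia,Ko}. Joining Seifert surfaces
through disjoint ones goes back to Scharlemann--Thompson \cite{ST} and Kakimizu
\cite{Ka}; see also \cite{HQ}. The level set argument we use for it is folklore.
Section \ref{sub.kirby} is in the spirit of Kerler's translations between surgery
calculi \cite{Ke}. What we believe to be new is the class $c(u)$, and the use of
Lemma \ref{lem.key} in place of the Fenn--Rourke theorem.

\begin{thebibliography}{CGP}

\bibitem[CGP]{CGP} F. Costantino, N. Geer and B. Patureau-Mirand,
{\em Quantum invariants of 3-manifolds via link surgery presentations and
non-semi-simple categories}, J. Topol. {\bf 7} (2014), 1005--1053;
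arXiv:1202.3553.

\bibitem[FR]{FR} R. Fenn and C. Rourke,
{\em On Kirby's calculus of links}, Topology {\bf 18} (1979), 1--15.

\bibitem[GK1]{GK1} S. Garoufalidis and A. Kricker,
{\em A surgery view of boundary links}, Math. Ann. {\bf 327} (2003), 103--115;
arXiv:math/0205328.

\bibitem[GK2]{GK2} S. Garoufalidis and A. Kricker,
{\em A rational noncommutative invariant of boundary links},
Geom. Topol. {\bf 8} (2004), 115--204.

\bibitem[HW]{HW} K. Habiro and T. Widmer,
{\em On Kirby calculus for null-homotopic framed links in 3-manifolds},
Algebr. Geom. Topol. {\bf 14} (2014), 115--134; arXiv:1302.0612.

\bibitem[HQ]{HQ} G. Herrmann and J. P. Quintanilha,
{\em The complex of hypersurfaces in a homology class}, arXiv:2007.00522.

\bibitem[Ka]{Ka} O. Kakimizu,
{\em Finding disjoint incompressible spanning surfaces for a link},
Hiroshima Math. J. {\bf 22} (1992), 225--236.

\bibitem[Ke]{Ke} T. Kerler,
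{\em Equivalence of a bridged link calculus and Kirby's calculus of links on
non-simply connected 3-manifolds}, Topology Appl. {\bf 87} (1998), 155--162;
arXiv:math/9806113.

\bibitem[Ki]{Ki} R. Kirby,
{\em A calculus for framed links in $S^3$}, Invent. Math. {\bf 45} (1978), 35--56.

\bibitem[Ko]{Ko} K. H. Ko,
{\em Seifert matrices and boundary link cobordisms},
Trans. Amer. Math. Soc. {\bf 299} (1987), 657--681.

\bibitem[Le]{Le} J. Levine,
{\em A characterization of knot polynomials}, Topology {\bf 4} (1965), 135--141.

\bibitem[Lia]{Lia} C. C. Liang,
{\em An algebraic classification of some links of codimension two},
Proc. Amer. Math. Soc. {\bf 67} (1977), 147--151.

\bibitem[Lic]{Lic} W. B. R. Lickorish,
{\em A representation of orientable combinatorial 3-manifolds},
Ann. of Math. {\bf 76} (1962), 531--540.

\bibitem[RT]{RT} N. Reshetikhin and V. G. Turaev,
{\em Invariants of 3-manifolds via link polynomials and quantum groups},
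Invent. Math. {\bf 103} (1991), 547--597.

\bibitem[Rb]{Rb} J. Roberts,
{\em Kirby calculus in manifolds with boundary},
Turkish J. Math. {\bf 21} (1997), 111--117; arXiv:math/9812086.

\bibitem[Rf]{Rf} D. Rolfsen, {\em Knots and links}, Publish or Perish, 1976.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson,
{\em Finding disjoint Seifert surfaces},
Bull. London Math. Soc. {\bf 20} (1988), 61--64.

\bibitem[Tu]{Tu} V. G. Turaev,
{\em Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[Wa]{Wa} A. H. Wallace,
{\em Modifications and cobounding manifolds},
Canad. J. Math. {\bf 12} (1960), 503--528.

\end{thebibliography}

\end{document}
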